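\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Reg}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\operatorname{sig}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Exact counts and limit shapes for\\ permutations with fixed pattern densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kenyon, Kr\'al', Radin and Winkler showed that permutations with approximately prescribed pattern densities are counted by maximizing entropy over permutons. We prove that the same formula counts permutations with \emph{exactly} prescribed numbers of copies, for every set of Lyndon patterns and an open dense set of densities. For a single pattern it holds at all but countably many densities. We also settle the question of whether the limit shapes are analytic and unique in the interior of the feasible region. For every set of patterns whose feasible region has an interior, they are analytic on an open dense set. However, there are interior points of finite entropy at which no limit shape is analytic, and uniqueness can fail on an open set.
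\end{abstract}

\section{Introduction}

We count permutations that contain given numbers of copies of given patterns, and ask what a typical one looks like. A \emph{copy} of $\tau\in S_k$ in $\sigma\in S_n$ is a set of $k$ entries of $\sigma$ in the same relative order as $\tau$. We write $N_\tau(\sigma)$ for the number of copies.

A \emph{permuton} is a probability measure on $Q=[0,1]^2$ with uniform marginals. Permutons form a weakly compact space $\Gamma$, which contains Lebesgue measure $\lambda$. Spreading mass $1/n$ over each occupied cell of the matrix of $\sigma$ gives a permuton $\gamma_\sigma$. The \emph{density} $\rho_\tau(\gamma)$ is the probability that $k$ independent points from $\gamma$ form $\tau$. It is continuous in $\gamma$, and $\rho_\tau(\gamma_\sigma)=N_\tau(\sigma)/\binom nk+O(1/n)$; see \cite{HKMRS}. The \emph{entropy} of $\gamma$ is $H(\gamma)=-\int g\log g$ if $\gamma$ has a density $g$, and $-\infty$ otherwise.

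Fix a set $T=\{\pi_1,\dots,\pi_d\}$ of patterns of lengths $k_j\ge2$, and put $K=\max k_j$ and $\rho=(\rho_{\pi_1},\dots,\rho_{\pi_d})$. The \emph{feasible region} is $\F=\rho(\Gamma)$. The \emph{constrained entropy} is
\[
s(\alpha)=\max\{H(\gamma):\gamma\in\Gamma,\ \rho(\gamma)=\alpha\},
\]
with $s=-\infty$ outside $\F$. When $s(\alpha)$ is finite, a permuton attaining the maximum is an \emph{optimizer} at $\alpha$. The main theorem of Kenyon, Kr\'al', Radin and Winkler \cite{KKRW} is the variational principle
\begin{equation}\label{eq:KKRW}
\lim_{\eps\downarrow0}\lim_{n\to\infty}\frac1n\log\frac{\#\{\sigma\in S_n:|\rho(\gamma_\sigma)-\alpha|<\eps\}}{n!}=s(\alpha).
\end{equation}

This leaves two matters open. First, the tolerance $\eps$ admits about $\eps n^{k_j}$ values of each count, and \eqref{eq:KKRW} gives no lower bound for any one of them. Second, it does not describe the optimizers. The authors of \cite{KKRW} expected that in the interior of $\F$ the entropy is finite and the optimizers are analytic and usually unique. Finiteness, uniqueness and analyticity make up Problem 10 in the recent survey of Borga, F\'eray and Winkler \cite{BFW}.

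\subsection{Results}

Theorem~\ref{thm:exact} removes the tolerance from \eqref{eq:KKRW}. For a set of Lyndon patterns and an open dense set of $\alpha$, every integer vector of counts with densities tending to $\alpha$ is attained by $n!\,e^{ns(\alpha)+o(n)}$ permutations. Up to symmetry this covers every single pattern. It also covers the standard coordinates for the densities of all patterns up to a given length.

Theorem~\ref{thm:analytic} applies to any $T$ for which $\F$ has an interior. It shows that the optimizers and the function $s$ are analytic on an open dense subset of $\F$. Theorem~\ref{thm:counter} shows that this cannot be extended to the whole interior: there are interior points at which $s$ is finite but discontinuous and every optimizer vanishes on an open set. Proposition~\ref{prop:nonunique} shows that uniqueness can fail on an open set.

Under additional hypotheses we get more. For a class of sets $T$ that includes the coordinates just mentioned, $s$ is finite throughout the interior, and the exact formula holds almost everywhere (Theorem~\ref{thm:closed}). For many single patterns, including all those of length at most four, there are no exceptional interior densities (Theorem~\ref{thm:single}).

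We do not know whether $s$ is finite throughout the interior for every $T$, or whether some longer single pattern has exceptional densities.

\subsection{Earlier work and analogies}

Behind \eqref{eq:KKRW} is a large deviation principle of Trashorras \cite{Tr}; see also Mukherjee \cite{Mu}. Explicit optimizers are known for inversions \cite{St,KKRW}, and analytic ones for the star models of \cite{KKRW}, where the generating function factors. Borga, Das, Mukherjee and Winkler \cite{BDMW} derived the Euler--Lagrange equation for Gibbs measures, and we follow them in allowing non-uniform marginals. For one pattern of length $k$ they proved continuity of the rate function and uniqueness of the optimizer near the density $1/k!$. Away from that density their conditional limit theorem assumes continuity.

The algebra of pattern counts and the role of Lyndon permutations come from Vargas \cite{V} and from Garbe, Kr\'al', Malekshahian and Penaguiao \cite{GKMP}. Kenyon \cite{Ke} relates patterns in words to unipotent groups. Forcing uniformity by a sum of squares goes back to Hoeffding \cite{Ho}; see also \cite{KP}.

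Two ideas are borrowed from control theory, where our irregular optimizers correspond to abnormal minimizers. The rank argument of Section~\ref{sec:generic} adapts Agrachev's proof \cite{A} that a sub-Riemannian distance is smooth on an open dense set. The second-order test of Section~\ref{sec:single} is an analogue of Goh's condition \cite{Goh}.

\section{Variational principle}

We use the following facts from \cite{KKRW}. The entropy is concave and upper semicontinuous, so $s$ is upper semicontinuous. The step permutons obtained by averaging $\gamma$ over the cells of finer and finer grids have finite entropy and converge to $\gamma$. For closed $\Lambda\subset\Gamma$,
\begin{equation}\label{eq:LDP}
\limsup_{n\to\infty}\frac1n\log\frac{\#\{\sigma\in S_n:\gamma_\sigma\in\Lambda\}}{n!}\le\sup_\Lambda H.
\end{equation}

Let $\M$ be the set of probability measures on $Q$ with atomless marginals. The definitions of $\rho$ and $H$ extend to $\M$. For $\mu\in\M$ define $W=W^\mu:Q\to\R^d$ by
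\[
W_j(z)=k_j\Pr\big(z\text{ and $k_j-1$ independent points from $\mu$ form }\pi_j\big).
\]
This function is continuous. Put
\[
\bar W=W-\int W\,d\mu,\qquad \Sigma(\mu)=\int\bar W\bar W^{\mathsf T}d\mu .
\]
We call $\mu$ \emph{regular} if the matrix $\Sigma(\mu)$ is invertible. Let $\Reg$ be the set of $\alpha$ such that $s(\alpha)$ is finite and every optimizer at $\alpha$ is regular.

The \emph{direct sum} $\sigma\oplus\sigma'$ places $\sigma'$ northeast of $\sigma$; the \emph{skew sum} places it southeast. Every permutation is uniquely a direct sum of indecomposable blocks. Order the indecomposable permutations by length and then lexicographically. A permutation is \emph{Lyndon} if its word of blocks is lexicographically smaller than each of its proper nonempty suffixes. Two facts are proved in \cite{GKMP}:
\begin{itemize}
\item the feasible region of the Lyndon permutations of lengths $2,\dots,k$ has nonempty interior;
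\item every pattern density of length at most $k$ is a polynomial in the densities of these Lyndon permutations.
\end{itemize}
Call $T$ \emph{closed} if $\rho_{\pi'}$ is a polynomial in $\rho$ whenever $\pi'\oplus\pi''\in T$. The set of all Lyndon permutations of lengths $2,\dots,k$ is closed, and so is any set of indecomposable patterns.

\begin{theorem}\label{thm:exact}
Let $T$ consist of Lyndon permutations. Suppose that $\alpha\in\Reg$, or that $T$ is closed and $\alpha$ is an interior point of $\F$ at which $s$ is continuous. Then for all integers $N_j^{(n)}$ with $N_j^{(n)}/\binom n{k_j}\to\alpha_j$,
\begin{equation}\label{eq:exact}
\lim_{n\to\infty}\frac1n\log\frac{\#\{\sigma\in S_n:N_{\pi_j}(\sigma)=N_j^{(n)}\text{ for all }j\}}{n!}=s(\alpha).
\end{equation}
For a uniformly random $\sigma$ with these counts, the distance from $\gamma_\sigma$ to the set of optimizers at $\alpha$ tends to $0$ in probability.
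\end{theorem}

Some hypothesis on $T$ is needed. The feasible region of $\{132,213,231,312,321\}$ has nonempty interior, but
\begin{equation}\label{eq:inv}
N_{132}+N_{213}+2N_{231}+2N_{312}+3N_{321}=(n-2)N_{21},
\end{equation}
so most integer vectors do not occur.

\begin{theorem}\label{thm:analytic}
Let $T$ be any finite set of patterns for which $\F$ has nonempty interior. Then $\Reg$ is open in $\R^d$ and dense in $\F$. Every optimizer at a point of $\Reg$ has a strictly positive density that is real-analytic on the closed square. The function $s$ is continuous on $\Reg$, and real-analytic outside a relatively closed subset of $\Reg$ of measure zero.
\end{theorem}

\begin{theorem}\label{thm:closed}
Let $T$ be a closed set of Lyndon permutations. Then $s$ is finite at every interior point of $\F$, and continuous at almost every interior point. At an interior point, \eqref{eq:exact} holds for all admissible sequences $N^{(n)}$ if and only if $s$ is continuous there.
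\end{theorem}

The \emph{steps} of a pattern $\pi$ are the differences $\pi(i+1)-\pi(i)$.

\begin{theorem}\label{thm:single}
Let $T=\{\pi\}$ with $\pi\in S_k$, and write $\F=[0,p]$. The conclusions of Theorem~\ref{thm:exact} hold on $\Reg$, and at all but countably many $\alpha\in(0,p)$. The set $\Reg$ contains $(0,1/k!]$ and almost every point of $(0,p)$. If $k\le4$, or if the steps of $\pi$ of least absolute value all have the same sign, then $\Reg=(0,p)$.
\end{theorem}

\begin{theorem}\label{thm:counter}
There is a set $T$ of patterns such that $\rho(\lambda)$ is an interior point of $\F$ at which $s$ is discontinuous. Moreover, $\rho(\lambda)$ is a limit of interior points at which $s$ is finite and discontinuous and every optimizer vanishes on a nonempty open set. At these points no optimizer has an analytic density.
\end{theorem}

\section{Feasible regions and entropy optimizers}

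\subsection{Reweighting}

Applying the marginal distribution functions of $\mu\in\M$ to the two coordinates gives a permuton $\tilde\mu$ with the same pattern densities. The same map sends the product $\mu_1\otimes\mu_2$ of the marginals to $\lambda$. In terms of relative entropy, therefore,
\[
-H(\tilde\mu)\le \mathrm{KL}(\mu\,\|\,\mu_1\otimes\mu_2)\le \mathrm{KL}(\mu\,\|\,\lambda)=-H(\mu).
\]
Hence
\begin{equation}\label{eq:competitor}
H(\mu)\le s(\rho(\mu))\qquad\text{for all }\mu\in\M .
\end{equation}

The integral $\int W_iW_j\,d\mu$ is a multiple of the probability of an order event on $k_i+k_j-1$ independent points. So the entries of $\Sigma$ are polynomials in pattern densities. In particular $\Sigma(\tilde\mu)=\Sigma(\mu)$, and $\Sigma$ is continuous on $\Gamma$ and polynomial along segments of $\M$.

The derivative of $\rho((1-t)\mu+t\nu)$ at $t=0$ is $\int\bar W^\mu d\nu$. For bounded $\phi$ with $\int\phi\,d\mu=0$, the derivative of $\rho((1+t\phi)\mu)$ at $t=0$ is $\int\bar W\phi\,d\mu$. The latter vectors fill out the range of $\Sigma(\mu)$. If $\mu$ has finite entropy and density $g$, and $\|\phi\|_\infty\le\frac12$, then
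\begin{equation}\label{eq:dH}
H((1+\phi)\mu)=H(\mu)-\int\phi\log g\,d\mu+O(\|\phi\|_\infty^2).
\end{equation}
For small $\xi\in\R^d$ put $\mu_\xi=(1+\xi\cdot\bar W)\mu$, and let $b(\mu)=\int\bar W\log g\,d\mu$. Since $\int|g\log g|\le|H(\mu)|+2/e$, we have $|b(\mu)|\le C(1+|H(\mu)|)$, with $C$ depending only on $T$.

\begin{lemma}\label{lem:steer}
For each $\kappa>0$ there are $\delta,C>0$ with the following property. If $\mu\in\M$ has finite entropy and $\Sigma(\mu)\ge\kappa I$, then
\[
s(\beta)\ge H(\mu)-C(1+|H(\mu)|)\,|\beta-\rho(\mu)|\qquad\text{whenever }|\beta-\rho(\mu)|\le\delta.
\]
\end{lemma}

\begin{proof}
The map $\xi\mapsto\rho(\mu_\xi)$ is polynomial, with degree and coefficients bounded in terms of $T$. Its derivative at $0$ is $\Sigma(\mu)$. The inverse function theorem gives $\xi=O(|\beta-\rho(\mu)|)$ with $\rho(\mu_\xi)=\beta$, uniformly in $\mu$. Now use \eqref{eq:dH} and \eqref{eq:competitor}.
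\end{proof}

\begin{lemma}\label{lem:exists}
If $\F$ has nonempty interior, then some regular $\mu\in\M$ has finite entropy.
\end{lemma}

\begin{proof}
Let $V_m$ be the affine space of step functions of integral $1$ on the $2^m\times2^m$ grid. Then $\rho$ extends to a polynomial map on $V_m$. The polynomials vanishing on $\rho(V_m)$ form a prime ideal $I_m$ of $\R[x_1,\dots,x_d]$. These ideals decrease, so they stabilize, because the ring has finite Krull dimension. Their intersection vanishes on $\F$ and is therefore zero. Thus for some $m$ the coordinates of $\rho$ are algebraically independent on $V_m$. By the Jacobian criterion, $\rho$ has rank $d$ on a dense subset of $V_m$. This subset contains a positive function, which is the density of a regular measure.
\end{proof}

\subsection{The Euler--Lagrange equation}

Call a permuton $\gamma$ \emph{stationary} with \emph{multiplier} $\theta\in\R^d$ if its density is proportional to $\exp(\theta\cdot W^\gamma)$. Integrating the logarithm of the density against $\bar W\,d\gamma$ then gives
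\begin{equation}\label{eq:mult}
\Sigma(\gamma)\,\theta=b(\gamma).
\end{equation}
Call $\alpha$ a \emph{touching point} if $s(\alpha)$ is finite and, for some $\theta$,
\[
s(\beta)\le s(\alpha)-\theta\cdot(\beta-\alpha)+o(|\beta-\alpha|)\qquad\text{as }\beta\to\alpha .
\]

\begin{lemma}\label{lem:EL}
Let $\gamma$ be an optimizer at $\alpha$. If $\gamma$ is regular, or if $\alpha$ is a touching point, then $\gamma$ is stationary.
\end{lemma}

\begin{proof}
We find $\theta$ such that every $\nu\in\M$ of finite entropy satisfies
\begin{equation}\label{eq:gibbs}
H(\nu)+\int\theta\cdot\bar W^\gamma d\nu\le H(\gamma).
\end{equation}
Equality holds for $\nu=\gamma$. By Gibbs' variational principle, the only maximizer of the left side has density proportional to $e^{\theta\cdot W^\gamma}$, so the lemma follows.

At a touching point, concavity and \eqref{eq:competitor} give
\[
(1-t)H(\gamma)+tH(\nu)\le s\big(\rho((1-t)\gamma+t\nu)\big)\le H(\gamma)-t\int\theta\cdot\bar W d\nu+o(t).
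\]
Letting $t\downarrow0$ gives \eqref{eq:gibbs}.

If $\gamma$ is regular, the implicit function theorem gives $\xi(t)=-t\,\Sigma^{-1}\int\bar Wd\nu+O(t^2)$ such that $\rho((1-t)\gamma_{\xi(t)}+t\nu)=\alpha$. Hence
\[
H(\gamma)\ge(1-t)\big(H(\gamma)-\xi(t)\cdot b(\gamma)\big)+tH(\nu)-O(t^2).
\]
This yields \eqref{eq:gibbs} with $\theta=\Sigma^{-1}b(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:analytic}
The density $g$ of a stationary permuton extends holomorphically to a neighborhood of $Q$ in $\mathbb C^2$.
\end{lemma}

\begin{proof}
The function $g$ is continuous because $W$ is. Write $g_x=g(x,\cdot)$. Put $A_0=B_0=1$, and for $1\le l<K$ define $A_l(x),B_l(x)\in C([0,1]^l)$ by
\begin{equation}\label{eq:ODE}
A_l'=A_{l-1}\otimes g_x,\quad A_l(0)=0,\qquad B_l'=-g_x\otimes B_{l-1},\quad B_l(1)=0 .
\end{equation}
These describe the heights of $l$ points, listed from left to right, that lie to the left and to the right of $x$ respectively. Let $h_j$ be the indicator that $k_j$ numbers are ordered as $\pi_j$. Then
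\[
W_j(x,y)=k_j!\sum_{i=1}^{k_j}\int h_j(u,y,v)\,A_{i-1}(x)(u)\,B_{k_j-i}(x)(v)\,du\,dv .
\]
So $W_j(x,\cdot)\in C([0,1])$ is a bounded polynomial function of $X(x)=(A_l(x),B_l(x))_l$.

Substituting $g_x=\mathrm{const}\cdot e^{\theta\cdot W(x,\cdot)}$ turns \eqref{eq:ODE} into an autonomous equation $X'=F(X)$. Here $F$ is an entire map of a complex Banach space, bounded on bounded sets. Picard iteration gives a holomorphic solution near each $x\in[0,1]$, and by uniqueness it extends $X$. Thus $x\mapsto g_x$ is holomorphic near $[0,1]$, with values in $C([0,1])$. The same holds with $x$ and $y$ exchanged.

Consider the double Chebyshev expansion of $g$ on $Q$. By the last paragraph its coefficients satisfy both $|c_{mn}|\le Cr^m$ and $|c_{mn}|\le Cr^n$ for some $r<1$. Hence $|c_{mn}|\le Cr^{(m+n)/2}$, and the series converges in a complex neighborhood of $Q$.
\end{proof}

For $u\in C(Q)$, let $\mu[u]$ be the measure with density $e^u/\int e^u$.

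\begin{lemma}\label{lem:sard}
Let $\mathcal S_R$ be the set of stationary permutons having a multiplier with $|\theta|\le R$. It is covered by finitely many families $\{\mu[u_t]:t\in B\}$, where $B$ is a closed Euclidean ball and $t\mapsto u_t\in C(Q)$ is real-analytic near $B$. The set
\[
Z_R=\{\rho(\gamma):\gamma\in\mathcal S_R\text{ is not regular}\}
\]
is compact and has measure zero.
\end{lemma}

\begin{proof}
Stationary permutons correspond to zeros of the real-analytic map
\[
P(u,\theta)=u-\theta\cdot W^{\mu[u]}
\]
from $C(Q)\times\R^d$ to $C(Q)$. For permutons, the functions $W$ are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, the zeros that correspond to $\mathcal S_R$ form a compact set. In particular $Z_R$ is compact.

The derivative of $u\mapsto W^{\mu[u]}$ sends bounded sets to bounded sets of uniformly Lipschitz functions, so it is a compact operator. Thus the derivative of $P$ is Fredholm. At a zero of $P$, let $\Pi$ be a projection onto the range of this derivative. By the analytic implicit function theorem, $\{\Pi P=0\}$ is locally a finite-dimensional analytic manifold, and it contains all nearby zeros of $P$. Compactness gives the finite cover.

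The derivative of $u\mapsto\rho(\mu[u])$ takes values in the range of $\Sigma(\mu[u])$. So every point of $Z_R$ is a critical value of one of the smooth maps $t\mapsto\rho(\mu[u_t])$, and Sard's theorem applies.
\end{proof}

\subsection{Closed sets of patterns}

Let $\mu\oplus_\eta\nu$ consist of a rescaled copy of $\mu$ of mass $1-\eta$ on $[0,1-\eta]^2$ and a rescaled copy of $\nu$ of mass $\eta$ on $[1-\eta,1]^2$. Allowing empty patterns, which have density $1$, we have
\begin{equation}\label{eq:sum}
\rho_\pi(\mu\oplus_\eta\nu)=\sum_{\pi=\pi'\oplus\pi''}\binom{|\pi|}{|\pi'|}(1-\eta)^{|\pi'|}\eta^{|\pi''|}\rho_{\pi'}(\mu)\rho_{\pi''}(\nu).
\end{equation}
If $T$ is closed, it follows that $\rho(\mu\oplus_\eta\nu)=\Psi_{\eta,\nu}(\rho(\mu))$ for a polynomial map $\Psi_{\eta,\nu}$ of bounded degree. As $\eta\to0$ this map tends to the identity, uniformly in $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
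By \cite{GKMP} and Lemma~\ref{lem:exists}, some $\nu$ of finite entropy is regular for the set of \emph{all} Lyndon permutations of lengths $2,\dots,K$. Fix $\gamma\in\Gamma$ and $0<\eta<1$. For $\pi\in T$, the right side of \eqref{eq:sum} with $\mu=\gamma$ is $\eta^{|\pi|}\rho_\pi(\nu)$ plus a polynomial in shorter Lyndon densities of $\nu$. This system is triangular, so reweighting $\nu$ moves $\rho(\gamma\oplus_\eta\nu)$ in every direction to first order. Hence $\gamma\oplus_\eta\nu$ is regular.

Let $\alpha$ be an interior point. For small $\eta$, the inverse function theorem gives $\beta\in\F$ with $\Psi_{\eta,\nu}(\beta)=\alpha$. So $\alpha$ is realized by a regular measure, and hence by a regular permuton. Its fine step approximations have finite entropy, satisfy $\Sigma\ge\kappa I$ for a fixed $\kappa>0$, and have densities tending to $\alpha$. Lemma~\ref{lem:steer} shows that $s$ is bounded below near $\alpha$.

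Let $s_*$ be the lower semicontinuous envelope of $s$, and let $\gamma$ be an optimizer at an interior point $\beta$. Lemma~\ref{lem:steer} gives
\begin{align*}
s_*(\Psi_{\eta,\nu}(\beta))&\ge H(\gamma\oplus_\eta\nu)\\
&\ge s(\beta)+\eta H(\nu)+\eta\log\eta+(1-\eta)\log(1-\eta).
\end{align*}
Integrate over a closed ball $B$ in the interior of $\F$, change variables on the left, and let $\eta\to0$. We obtain $\int_Bs_*\ge\int_Bs$. Thus $s_*=s$ almost everywhere, and $s$ is continuous wherever this equality holds.

If $s$ is discontinuous at $\alpha$, there are $c>0$ and $\beta_i\to\alpha$ with $s(\beta_i)<s(\alpha)-c$. Choose counts that approximate $\beta_{i(n)}$, with $i(n)\to\infty$ slowly enough. By \eqref{eq:LDP} they violate \eqref{eq:exact}. The converse is Theorem~\ref{thm:exact}, whose proof uses only the finiteness established above.
\end{proof}

\section{Proof of Theorem~\ref{thm:analytic}}\label{sec:generic}

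We repeatedly use the following consequence of semicontinuity. If $\beta_i\to\alpha$ and $\liminf s(\beta_i)\ge s(\alpha)>-\infty$, then every limit point of optimizers at $\beta_i$ is an optimizer at $\alpha$.

\medskip\noindent\emph{Openness and analyticity.}
Let $\alpha\in\Reg$. By Lemma~\ref{lem:steer}, $s$ is finite near $\alpha$ and continuous at $\alpha$. Hence there is $\kappa>0$ such that $\Sigma\ge\kappa I$ for all optimizers at points near $\alpha$. This shows that $\Reg$ is open. By Lemmas~\ref{lem:EL} and~\ref{lem:analytic}, these optimizers have positive analytic densities.

By \eqref{eq:mult}, they all lie in one set $\mathcal S_R$. Let $E\subset\R^{d+1}$ be the union of the images of the balls of Lemma~\ref{lem:sard} under the analytic maps $t\mapsto(\rho,H)(\mu[u_t])$. It is compact and subanalytic. By \eqref{eq:competitor}, $s(\beta)=\max\{h:(\beta,h)\in E\}$ for $\beta$ near $\alpha$. So on a ball around $\alpha$ the graph of $s$ is globally subanalytic. By analytic cell decomposition \cite{DM}, such a function is analytic off a closed set of dimension less than $d$.

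\medskip\noindent\emph{Density.}
We need two observations about a point $\beta$ with $s(\beta)$ finite.

(a) \emph{For each $\delta>0$, the set
$U(\beta,\delta)=\{\beta':|\beta'-\beta|<\delta,\ s(\beta')>s(\beta)-\delta\}$
contains a ball.} Let $\gamma$ be an optimizer at $\beta$, and let $\mu$ be as in Lemma~\ref{lem:exists}. The polynomial $t\mapsto\det\Sigma((1-t)\gamma+t\mu)$ is nonzero at $t=1$. So the mixture is regular for all small $t>0$, and its entropy is at least $s(\beta)-O(t)$. Apply Lemma~\ref{lem:steer}.

(b) \emph{There are touching points $\beta'$ arbitrarily close to $\beta$.} Indeed, a maximizer $\beta'$ of $s(\cdot)-M|\cdot-\beta|^2$ is a touching point, and $|\beta'-\beta|^2\le|s(\beta)|/M$.

Let $O$ be an open set that meets $\F$. It contains a point where $s$ is finite, hence a touching point. For a touching point $\beta$, let $r(\beta)$ be the least rank of $\Sigma$ among the optimizers at $\beta$. Choose a touching point $\alpha\in O$ for which $r=r(\alpha)$ is as large as possible. We show that $r=d$, which means that $\alpha\in\Reg$.

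By compactness there are $\delta,\kappa>0$ such that $U=U(\alpha,\delta)$ lies in $O$, and $\Sigma(\gamma)$ has at least $r$ eigenvalues $\ge\kappa$ for every optimizer $\gamma$ at a point of $U$. Let $\beta\in U$ be a touching point. By the choice of $\alpha$, some optimizer $\gamma$ at $\beta$ has rank at most $r$. Its rank is then exactly $r$, and all nonzero eigenvalues of $\Sigma(\gamma)$ are at least $\kappa$.

By Lemma~\ref{lem:EL}, $\gamma$ is stationary. If $\theta'\in\ker\Sigma(\gamma)$, then $\theta'\cdot W$ is constant on $Q$, since $\gamma$ has positive density. We may therefore take the multiplier orthogonal to the kernel. Now \eqref{eq:mult} bounds it by a number $R$ independent of $\beta$.

If $r<d$, every touching point of $U$ thus lies in $Z_R$. By (a) and (b), these points are dense in some ball. This is impossible, because $Z_R$ is closed and has measure zero. \qed

\section{Proof of Theorem~\ref{thm:exact}}

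We append a short permutation to a random one, and rearrange the short part to correct the counts. The corrections come from the following lemma.

\begin{lemma}\label{lem:switch}
For every Lyndon permutation $\ell$ of length $k\ge2$ there are permutations $\omega^+,\omega^-$ such that $N_\tau(\omega^+)-N_\tau(\omega^-)$ equals $1$ for $\tau=\ell$, and equals $0$ for all other Lyndon $\tau$ of length $k$ and for all $\tau$ of length less than $k$. In particular, $\omega^+$ and $\omega^-$ have the same length.
\end{lemma}

\begin{proof}
Consider integer combinations of permutations with product $\oplus$, graded by length and truncated above degree $k$. The unit $e$ is the empty permutation. The \emph{signature} $\sig(\sigma)=\sum_\tau N_\tau(\sigma)\tau$ is invertible, and
\[
\sig(\sigma\oplus\sigma')=\sig(\sigma)\sig(\sigma').
\]
Let $G$ be the group generated by the signatures. Let $\Lambda_i$ be the set of homogeneous $v$ of degree $i$ such that $G$ contains an element $e+v+(\text{higher terms})$. Each $\Lambda_i$ is an additive group, and taking commutators shows that $[\Lambda_i,\Lambda_j]\subset\Lambda_{i+j}$.

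Let $\pi$ be indecomposable of length $i\le k$. We claim that $\Lambda_i$ contains an element $v_\pi=\pi+(\text{decomposable terms})$. With commuting variables $x_1,\dots,x_i$, put
\[
f_0=\sum_{S\subset[i]}\pi|_S\prod_{j\in S}x_j,\qquad f_j=f_{j-1}\cdot\big(f_{j-1}|_{x_j=0}\big)^{-1},
\]
where $\pi|_S$ is the pattern of the entries in $S$. By induction, $f_j=e$ whenever one of $x_1,\dots,x_j$ is zero. So $f_i-e$ is divisible by $x_1\cdots x_i$. The degree in the variables agrees with the grading, so $f_i(1,\dots,1)=e+v_\pi+\cdots$ with $v_\pi$ of degree $i$. This element is a product of the factors $\sig(\pi|_S)^{\pm1}$, in which $\sig(\pi)$ occurs once, with exponent $1$. The coefficient of an indecomposable permutation is additive on $G$. The claim follows.

Now let $\ell'$ be a Lyndon permutation of length $k$ with $r$ blocks. The standard bracketing of a Lyndon word equals that word plus an integer combination of lexicographically larger rearrangements of it \cite[Theorem 5.1]{Re}. Substitute $v_\pi$ for each block $\pi$ in the bracketing of $\ell'$. We get an element of $\Lambda_k$ that equals $\ell'$, plus larger words with $r$ blocks, plus words with more than $r$ blocks. These elements are unitriangular in the Lyndon coordinates. So some $v\in\Lambda_k$ has coefficient $1$ at $\ell$ and $0$ at the other Lyndon permutations.

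Finally, every element of $G$ is a quotient $ab^{-1}$ of two signatures. To see this, note that the $2^n$ words of length $n$ in two signatures $a,b$ take only polynomially many values. Two distinct words therefore agree. Cancelling their common prefix gives $aa'=bb'$ with signatures $a',b'$. Thus $b^{-1}a=b'a'^{-1}$, and such quotients are closed under multiplication. Writing $e+v=\sig(\omega^+)\sig(\omega^-)^{-1}$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:absorb}
For large $n$ there is a permutation $\omega$ of length $m=o(n/\log n)$ with the following property. If $\sigma\in S_{n-m}$ and integers $N_j$ satisfy
\[
|N_{\pi_j}(\sigma\oplus\omega)-N_j|\le n^{k_j-3/10}\qquad\text{for all }j,
\]
then some $\omega'\in S_m$ has $N_{\pi_j}(\sigma\oplus\omega')=N_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $\omega_j^\pm$ be the pair given by Lemma~\ref{lem:switch} for $\pi_j$. Let $\omega_j^\pm[a]$ be obtained by replacing each entry with an increasing run of length $a$. The count of $\tau$ in such an inflation is $a^{|\tau|}$ times the original count, plus a universal combination of counts of shorter patterns.

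Suppose that $\omega_j^-[a]$ is a summand in a direct sum of length $n$, and switch it to $\omega_j^+[a]$. By multiplicativity of signatures, the switch has three effects:
\begin{itemize}
\item it raises $N_{\pi_j}$ by exactly $a^{k_j}$;
\item it leaves $N_{\pi_i}$ unchanged if $i\ne j$ and $k_i\le k_j$;
\item it changes $N_{\pi_i}$ by $O(a^{k_j}n^{k_i-k_j})$ if $k_i>k_j$.
\end{itemize}

Let $\omega$ be a direct sum with $2^{k_j}$ copies of each of $\omega_j^+[a]$ and $\omega_j^-[a]$, for every $j$ and every power of two $a\le n^{1-1/(2k_j^2)}$. Its length is $O(n^{1-1/(2K^2)})$. Using expansions in base $2^{k_j}$, the switches for $\pi_j$ can change $N_{\pi_j}$ by any integer of absolute value at most $2^{-k_j}n^{k_j-1/(2k_j)}$. Their effect on the count of a longer pattern $\pi_i$ is $O(n^{k_i-1/(2k_j)})$.

Correct the counts in order of increasing length. When we reach length $k$, the discrepancy is
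\[
O\big(n^{k-3/10}+n^{k-1/(2k-2)}\big)=o\big(n^{k-1/(2k)}\big),
\]
which is within range. Later switches do not disturb counts that have already been corrected.
\end{proof}

We now prove the theorem. Let $\omega$ and $m$ be as in Lemma~\ref{lem:absorb}. Put $\eta=m/n$ and $\alpha^{(n)}_j=N_j^{(n)}/\binom n{k_j}$. For large $n$ there are $\mu_n\in\M$ with
\begin{equation}\label{eq:mun}
\rho(\mu_n\oplus_\eta\gamma_\omega)=\alpha^{(n)},\qquad H(\mu_n)\to s(\alpha).
\end{equation}
If $\alpha\in\Reg$, take an optimizer $\gamma$. By \eqref{eq:sum}, the polynomial map $\xi\mapsto\rho(\gamma_\xi\oplus_\eta\gamma_\omega)$ converges to $\xi\mapsto\rho(\gamma_\xi)$, whose derivative at $0$ is invertible. So \eqref{eq:mun} holds with $\mu_n=\gamma_{\xi_n}$ for some $\xi_n\to0$. In the other case, solve $\Psi_{\eta,\gamma_\omega}(\beta_n)=\alpha^{(n)}$ with $\beta_n\to\alpha$, and let $\mu_n$ be an optimizer at $\beta_n$.

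Let $\sigma$ be formed by $n-m$ independent points from $\mu_n$. For $|\tau|\le K$, the variance of $N_\tau(\sigma)$ is $O(n^{2|\tau|-1})$, uniformly in $\mu_n$. With probability tending to $1$, therefore, all these counts are within $n^{|\tau|-1/3}$ of their means. In that event, multiplicativity, \eqref{eq:sum} and \eqref{eq:mun} give
\[
N_{\pi_j}(\sigma\oplus\omega)=N_j^{(n)}+O(n^{k_j-1/3}).
\]
So the set $A_n$ of those $\sigma$ to which Lemma~\ref{lem:absorb} applies has probability $p_n\to1$.

Under sampling from $\lambda$, the probability of $A_n$ is $q_n=|A_n|/(n-m)!$. Monotonicity of relative entropy gives
\[
-(n-m)H(\mu_n)\ge p_n\log(1/q_n)-\log2 .
\]
Since $n^m=e^{o(n)}$, it follows that $|A_n|\ge n!\,e^{ns(\alpha)-o(n)}$. Distinct $\sigma\in A_n$ give distinct permutations $\sigma\oplus\omega'$ with the prescribed counts. This is the lower bound in \eqref{eq:exact}.

For the upper bound, apply \eqref{eq:LDP} to $\{|\rho-\alpha|\le\eps\}$ and let $\eps\downarrow0$. If we first remove an open neighborhood of the set of optimizers, compactness and semicontinuity give a bound strictly below $s(\alpha)$. This proves the statement about limit shapes. \qed

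\section{A single pattern}\label{sec:single}

Here we prove Theorem~\ref{thm:single}. Either $\pi$ or its reversal is indecomposable, so Theorem~\ref{thm:exact} applies after a reflection, and $T$ may be treated as closed. Mixing with $\lambda$ shows, as in \cite{KKRW}, that $s$ is finite on $(0,p)$, nondecreasing up to $1/k!$ and nonincreasing after that. So $s$ has at most countably many discontinuities, which gives the first assertion.

Let $\gamma$ be an irregular optimizer at some $\alpha\in(0,p)$, with density $g$. Then $W=k\alpha>0$ holds $\gamma$-almost everywhere. On the other hand, $W(0,0)=0$ unless $\pi(1)=1$, and $W(0,1)=0$ unless $\pi(1)=k$. So $W<k\alpha$ on a small square at some corner, and $\gamma$ has no mass there. In particular $\gamma$ is not stationary. By Lemma~\ref{lem:EL}, every touching point in $(0,p)$ therefore belongs to $\Reg$. This includes $1/k!$ and, since monotone functions are differentiable almost everywhere, almost every point.

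Let $\nu$ be the uniform probability measure on that square. If $\mu\ll\gamma$ has finite entropy, then
\begin{equation}\label{eq:gain}
H((1-t)\mu+t\nu)\ge H(\mu)+t\log(1/t)+tH(\nu).
\end{equation}
For $\mu=\gamma$ and small $t$, this raises the entropy and lowers $\rho$. Monotonicity of $s$ forbids that if $\alpha<1/k!$. Hence $(0,1/k!]\subset\Reg$, and from now on $\alpha>1/k!$.

\medskip\noindent\emph{The second variation.}
Let $J(z,z')$ be the probability that $z$, $z'$ and $k-2$ independent points from $\gamma$ form $\pi$. Put $q(\phi)=\iint J(z,z')\phi(z)\phi(z')\,d\gamma\,d\gamma$. We claim that for bounded $\phi$,
\begin{equation}\label{eq:second}
q(\phi)\le\alpha\Big(\int\phi\,d\gamma\Big)^2 .
\end{equation}
Since $\int J(z,z')\,d\gamma(z')=\alpha$ for $\gamma$-almost every $z$, we may assume $\int\phi\,d\gamma=0$. Suppose that $q(\phi)>0$, and choose the sign of $\phi$ so that $\int\phi\log g\,d\gamma\le0$. For small $t>0$, the measure $(1+t\phi)\gamma$ has pattern density $\alpha+\binom k2q(\phi)t^2+O(t^3)$ and entropy at least $H(\gamma)-O(t^2)$. Mix in $\nu$ with weight $ct^2$, where $c>0$ is small. The pattern density stays above $\alpha$, and by \eqref{eq:gain} the entropy exceeds $H(\gamma)$. This contradicts monotonicity and proves \eqref{eq:second}.

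\medskip\noindent\emph{A symmetry on vertical lines.}
For $y\neq y'$, let $J_x(y,y')$ be the limit of $J((x_1,y),(x_2,y'))$ as $x_1<x_2$ both tend to $x$. The convergence is uniform, and $J_x$ is continuous off the diagonal.

Let $x$ be a Lebesgue point of $x\mapsto g(x,\cdot)\in L^1$. Take bounded functions $f_1,f_2$ supported on $[0,1]$, each of integral zero, with $\iint_{u<v}f_1(u)f_2(v)=1$. For bounded $\psi_1,\psi_2$ put
\[
\phi_\eps(x+\eps u,y)=f_1(u)\psi_1(y)+f_2(u)\psi_2(y).
\]
Then $\int\phi_\eps\,d\gamma=o(\eps)$. Since $\iint_{u<v}f_i(u)f_i(v)=0$ and $\iint_{u<v}f_2(u)f_1(v)=-1$,
\[
\frac{q(\phi_\eps)}{\eps^2}\to2\iint\big(J_x(y,y')-J_x(y',y)\big)\psi_1(y)\psi_2(y')g(x,y)g(x,y')\,dy\,dy' .
\]
By \eqref{eq:second} this limit is never positive. It changes sign with $\psi_1$, so it vanishes. Thus for $\gamma$-almost every $(x,y)$ there are arbitrarily small $h>0$ with
\begin{equation}\label{eq:goh}
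J_x(y,y+h)=J_x(y+h,y).
\end{equation}

\medskip\noindent\emph{The shortest steps.}
Suppose that the shortest steps have size $m+1$ and are all positive; the negative case follows by reflection. The right side of \eqref{eq:goh} concerns copies in which the two given points form a negative step. Such a copy needs at least $m+1$ random points in a strip of height $h$. So the right side is $O(h^{m+1})$.

For the left side, choose $(x,y)$ to be a density point of $\{g>0\}$, both in the plane and on its horizontal line. Require also that $y$ be a Lebesgue point of $y\mapsto g(\cdot,y)\in L^1$. These conditions hold $\gamma$-almost everywhere. Take a sufficiently small $2k\times2k$ square grid centered at $(x,y)$. Every cell has positive mass, and $g(\cdot,y)$ has positive integral over every column.

Let the two given points form a shortest step, and place the remaining entries of $\pi$ in distinct columns, in the correct order. Put the $m$ entries of intermediate value in $m$ equal horizontal slices of the strip between heights $y$ and $y+h$. Each of these locations has mass at least $ch$, for some $c>0$. Put the other entries in fixed cells below or above the strip. This gives $J_x(y,y+h)\ge c'h^m$ with $c'>0$, which contradicts \eqref{eq:goh}.

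Up to symmetry, the patterns of length at most four are
\[
12,\ 123,\ 132,\ 1234,\ 1324,\ 1342,\ 1432,\ 2143,\ 2413,\ 1243 .
\]
All but the last satisfy the condition on steps. For $1243$, let $h\to0$ in \eqref{eq:goh}. For $\gamma$-almost every $z$, the probability of a $21$ northeast of $z$ then equals the probability of a $12$ southwest of $z$. Move $z$ northeast across a rectangle of positive mass. The first probability does not increase, while the second strictly increases, because $\gamma$ has a density. This is again a contradiction. \qed

\section{Optimizers that are not analytic}

We prove Theorem~\ref{thm:counter}. The idea is to construct a linear form in pattern densities that is nonnegative for permutons of entropy near $0$, and whose vanishing is very restrictive for them. Permutons of lower entropy will violate the inequality, so it does not bound $\F$.

For a finite measure $\mu$ with atomless marginals, let $t_\tau(\mu)$ be the $\mu^{\otimes|\tau|}$-measure of the tuples that form $\tau$ when read from left to right. Thus $t_\tau=\rho_\tau/|\tau|!$ on permutons. Put $D=t_{12}-t_{21}$. Expanding the square gives $D^2=\sum_{\tau\in S_4}f_\tau t_\tau$, with universal coefficients $f_\tau$ that are not all zero.

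Write $z<z'$ if $z'$ is northeast of $z$, and let $[z,z']$ be the rectangle they span. For a permuton $\gamma$ and a rectangle $R$ define
\[
\Phi(R)=\iint_{z<z',\ z,z'\in R}D\big(\gamma|_{[z,z']}\big)^2\,d\gamma(z)\,d\gamma(z')=\sum_{\tau\in S_4}f_\tau\,t_{1\oplus\tau\oplus1}(\gamma|_R).
\]
This quantity is nonnegative and increasing in $R$.

\subsection{The patterns}

A permutation is \emph{simple} if no set of consecutive positions, other than a singleton or the whole set, carries consecutive values. Simple permutations exist in every length at least four. Fix one, $a$, of length $20554$.

Consider the $96$ pairs $i=(q,\tau)$, where $q$ is a corner of the square and $\tau\in S_4$. Assign five entries of $a$ to each $i$, disjointly, and call them the \emph{slots} of $i$. Let $c$ be obtained from $a$ by inflating every slot to a block $1234$. For a subset $w$ of the slots of $i$, let $c_{i,w}$ be the same inflation, but with $1324$ in the slots belonging to $w$.

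Let $\pi_{i,w}$ be the direct or skew sum that has $1\oplus\tau\oplus1$ in the corner $q$ and $c_{i,w}$ in the opposite corner. Take
\[
T=\{\pi_{i,w}:w\ne\emptyset\}.
\]
It has $d=96\cdot31=2976$ members, all of length $K=22000$. Note that $K>e^2d$.

\begin{lemma}\label{lem:box}
The region $\F$ contains $[0,(ed)^{-K}]^d$. In particular, $\rho(\lambda)$ is an interior point.
\end{lemma}

\begin{proof}
For $u\in[0,1]^T$ and $\pi\in T$, replace each entry of $\pi$ by a diagonal segment of mass $u_\pi/(dK)$. Use decreasing segments in the slots of type $1324$ and increasing segments elsewhere. Let $\gamma_u$ be the direct sum of these $d$ blow-ups and an increasing segment that carries the remaining mass. If $u_\pi=1$, then $\rho_\pi(\gamma_u)\ge K!/(dK)^K\ge(ed)^{-K}$.

We claim that $\rho_\pi(\gamma_u)=0$ if $u_\pi=0$. A copy of $a$ is neither a direct nor a skew sum, so it lies in the blow-up of a single $c_{i',w'}$ or of a single six-point pattern. By simplicity, it either lies inside one block of that blow-up or meets each block at most once. No block contains $a$, and six blocks are too few. So the copy has exactly one point in each block of the blow-up of some $c_{i',w'}$.

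Now take a copy of $c_{i,w}$. Any choice of one point from each slot, together with the other entries, gives a copy of $a$. Hence each slot lies in the corresponding block of a single $c_{i',w'}$. A block of type $1234$ is increasing and avoids $1324$. A block of type $1324$ consists of three decreasing runs and avoids $1234$. Thus $c_{i,w}=c_{i',w'}$, and since $w\ne\emptyset$ this forces $(i,w)=(i',w')$. The claim follows.

By the Poincar\'e--Miranda theorem, the image of $u\mapsto\rho(\gamma_u)$ contains the cube. Every coordinate of $\rho(\lambda)$ is $1/K!$, which is less than $(e/K)^K<(ed)^{-K}$.
\end{proof}

\subsection{A local inequality}

For a corner $q$ and for $i=(q,\tau)$, put
\[
M_q=\sum_{\tau\in S_4}f_\tau\,t_{\pi_{(q,\tau),\emptyset}},\qquad
E_i=\sum_w(-1)^{|w|}t_{\pi_{i,w}},\qquad
L=\sum_qM_q-\sum_{i=(q,\tau)}f_\tau E_i .
\]
The terms with $w=\emptyset$ cancel in $L$. So $L$ is a nonzero linear function of $\rho$.

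\begin{lemma}\label{lem:wall}
There is $\delta>0$ such that every permuton with $H(\gamma)\ge-\delta$ satisfies $L\ge\frac12\sum_qM_q$. Moreover, each $M_q$ is nonnegative.
\end{lemma}

\begin{proof}
Let $Q_q$ be the square of side $\frac12$ at the corner $q$, let $\bar q$ be the opposite corner, and put $S=\sum_q\Phi(Q_q)$. The quantity $M_q$ is the integral, over the copies of $c$, of $\Phi$ evaluated on the rectangle between that copy and the corner $q$. Since $\Phi$ is nonnegative and increasing,
\[
M_q\ge t_c(\gamma|_{Q_{\bar q}})\,\Phi(Q_q)\ge0 .
\]

In $E_i$, first integrate out the two middle points of each of the five slots of $i$. This leaves the integrand $\prod_{l=1}^5D(\gamma|_{[z_l,z_l']})$, where $z_l<z_l'$ are the outer points of the $l$th slot. The five rectangles have disjoint projections on both axes. At most one of them meets the line $x=\frac12$, and at most one meets the line $y=\frac12$. So at least three lie inside squares $Q_q$. Using $|D|\le1$ for the other two, and the Cauchy--Schwarz inequality for these three, we get
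\[
|E_i|\le\binom53\Big(\sum_q\Phi(Q_q)^{1/2}\Big)^3\le80\,S^{3/2}.
\]

By Pinsker's inequality, $\gamma\to\lambda$ in total variation as $H(\gamma)\to0$. Then $S\to0$, because $D(\lambda|_R)=0$ for every rectangle $R$. Meanwhile the numbers $t_c(\gamma|_{Q_{\bar q}})$ stay above some $c_0>0$. Thus $\sum_qM_q\ge c_0S$, while $\sum f_\tau E_i=o(S)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\gamma$ be a permuton with a density and with full support. If $M_q=0$ for the southwest corner $q$, then $\gamma=\lambda$.
\end{lemma}

\begin{proof}
By full support, $c$ has positive density in $[x,1]\times[y,1]$ for all $x,y<1$. Hence $\Phi([0,x]\times[0,y])=0$. By continuity and full support, $D(\gamma|_{[z,z']})=0$ for all $z<z'$.

Let $G(x,y)=\gamma([0,x]\times[0,y])$, which is positive for $x,y>0$. We have
\[
D\big(\gamma|_{[0,x]\times[0,y]}\big)=\int_0^x\!\!\int_0^y(gG-G_xG_y),
\]
so $gG=G_xG_y$ almost everywhere. For almost every $x$, the function $y\mapsto G_x/G$ is locally absolutely continuous on $(0,1]$ and has derivative zero. It therefore equals its value at $y=1$, which is $1/x$. Integrating in $x$ gives $G=xy$.
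\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\gamma^\eps$ be the skew sum of two uniform squares of masses $1-\eps$ and $\eps$, and put $\alpha^\eps=\rho(\gamma^\eps)$. Almost every increasing pair of points of $\gamma^\eps$ spans a rectangle inside one of the two squares, and $D$ vanishes there. So all $M_q$ and $E_i$ vanish, and $L(\alpha^\eps)=0$.

As $\eps\to0$ we have $H(\gamma^\eps)\to0$ and $\alpha^\eps\to\rho(\lambda)$. Also $\alpha^\eps\ne\rho(\lambda)$, since the members of $T$ that are direct sums have density $((1-\eps)^K+\eps^K)/K!$ in $\gamma^\eps$. For small $\eps$, the point $\alpha^\eps$ is interior by Lemma~\ref{lem:box}, and $s(\alpha^\eps)>-\delta$.

An optimizer at $\alpha^\eps$ has entropy above $-\delta$ and has $L=0$. By Lemma~\ref{lem:wall}, all its $M_q$ vanish. It is not $\lambda$, so by Lemma~\ref{lem:rigid} it does not have full support.

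Finally, $\rho(\lambda)$ and $\alpha^\eps$ are limits of points of $\F$ with $L<0$. At such points $s<-\delta$, by Lemma~\ref{lem:wall}. So $s$ is discontinuous at $\rho(\lambda)$ and at $\alpha^\eps$.
\end{proof}

\section{The $21/123/321$ case}

A phase transition for the pair $123/321$ was found in \cite{KKRW}. Fixing the inversion density as well produces symmetry breaking on an open set.

\begin{proposition}\label{prop:nonunique}
For $T=\{21,123,321\}$ there is a nonempty open subset of $\Reg$ at every point of which there are at least two optimizers.
\end{proposition}

\begin{proof}
From \eqref{eq:inv} we get $\rho_{231}+\rho_{312}=3\rho_{21}+\rho_{123}-2\rho_{321}-1$. The patterns $21$, $231$, $312$ and $321$ are Lyndon, so $\F$ has nonempty interior.

At $\alpha_*=(\frac49,\frac13,0)$ this identity forces $\rho_{132}=\rho_{213}=\rho_{321}=0$. A permutation that avoids these three patterns is a skew sum of at most two increasing permutations. A permuton is the limit of its samples. So exactly two permutons realize $\alpha_*$: the skew sums of two increasing segments of masses $\frac13$ and $\frac23$, in either order. The transposition $(x,y)\mapsto(y,x)$ exchanges them.

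Permutons invariant under transposition form a compact set, so their densities avoid a neighborhood of $\alpha_*$. By Theorem~\ref{thm:analytic}, this neighborhood meets $\Reg$ in a nonempty open set. Transposition preserves $\rho$ and $H$, so on that set it sends every optimizer to a different one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. Agrachev, Any sub-Riemannian metric has points of smoothness, arXiv:0808.4059.

\bibitem{BDMW} J. Borga, S. Das, S. Mukherjee and P. Winkler, Large deviation principle for random permutations, arXiv:2206.04660.

\bibitem{BFW} J. Borga, V. F\'eray and P. Winkler, Permutons, arXiv:2611.12104.

\bibitem{DM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996), 497--540.

\bibitem{GKMP} F. Garbe, D. Kr\'al', A. Malekshahian and R. Penaguiao, The dimension of the feasible region of pattern densities, arXiv:2309.10203.

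\bibitem{Goh} B. S. Goh, Necessary conditions for singular extremals involving multiple control variables, \emph{SIAM J. Control} 4 (1966), 716--731.

\bibitem{Ho} W. Hoeffding, A non-parametric test of independence, \emph{Ann. Math. Statist.} 19 (1948), 546--557.

\bibitem{HKMRS} C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. R\'ath and R. M. Sampaio, Limits of permutation sequences, \emph{J. Combin. Theory Ser. B} 103 (2013), 93--113.

\bibitem{Ke} R. Kenyon, Patterns in sequences, arXiv:2601.04078.

\bibitem{KKRW} R. Kenyon, D. Kr\'al', C. Radin and P. Winkler, Permutations with fixed pattern densities, \emph{Random Structures Algorithms} 56 (2020), 220--250; arXiv:1506.02340.

\bibitem{KP} D. Kr\'al' and O. Pikhurko, Quasirandom permutations are characterized by 4-point densities, \emph{Geom. Funct. Anal.} 23 (2013), 570--579.

\bibitem{Mu} S. Mukherjee, Estimation in exponential families on permutations, \emph{Ann. Statist.} 44 (2016), 853--875.

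\bibitem{Re} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{St} S. Starr, Thermodynamic limit for the Mallows model on $S_n$, \emph{J. Math. Phys.} 50 (2009), 095208.

\bibitem{Tr} J. Trashorras, Large deviations for symmetrised empirical measures, \emph{J. Theoret. Probab.} 21 (2008), 397--412.

\bibitem{V} Y. Vargas, Hopf algebra of permutation pattern functions, \emph{Proceedings of FPSAC 2014}; HAL preprint hal-01207565.

\end{thebibliography}
\end{document}
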